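\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\title[A short proof of the quantum $K$-theoretic divisor axiom]
{A short proof of the quantum $K$-theoretic divisor axiom for flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\vpi}{\varpi}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bQBG}{\mathbf{QBG}}
\newcommand{\bQLS}{\mathbf{QLS}}
\newcommand{\QBG}{\mathrm{QBG}}
\newcommand{\DJs}{\Delta_{J}^{+}}
\newcommand{\DJp}{\Delta^{+}\setminus\Delta_{J}^{+}}
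\newcommand{\QKvp}{Q_{K}^{\vee,+}}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\newcommand{\Kmet}[2]{(\!(#1,\,#2)\!)}
\newcommand{\edge}[1]{\xrightarrow{\ #1\ }}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\qwt}{qwt}
\DeclareMathOperator{\ed}{end}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Inv}{Inv}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\begin{abstract}
Lenart, Naito, Sagaki, and Xu computed the torus-equivariant 3-point, genus 0,
$K$-theoretic Gromov-Witten invariants of a flag manifold $G/P$ in which one
insertion is a Schubert divisor. We give a short proof of their theorem,
including its correction term, for all $G$ and $P$. Like theirs, our proof
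starts from the Chevalley formula. Their three sign-reversing involutions are
replaced by one telescoping product of quantum Bruhat operators.
\end{abstract}

\maketitle

\section{Introduction.}

Fix a simply-connected simple algebraic group $G$ over $\BC$, with a maximal
torus, a Borel subgroup, and a parabolic subgroup $T\subset B\subset P$, and
write $Y=G/P$. In a cohomological Gromov-Witten invariant of $Y$ of degree $d$,
the insertion of a divisor $D$ can be traded for the factor $\int_d[D]$; this is
the divisor axiom \cite[Section~7]{FP}. No such general rule is known for the
$K$-theoretic Gromov-Witten (KGW) invariants of Givental \cite{Giv} and Lee
\cite{Lee}. For 3-point invariants in type $A$, Buch and Mihalcea conjectured a
substitute (see \cite[Conjecture~4.3]{GMSXZZ}): if $\CO^{s_i}$ is the class of a
Schubert divisor, and $d_i$ is the intersection number of this divisor with $d$,
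then
\begin{equation}\label{eq:conj}
\langle \CO^{s_i},\gamma_1,\gamma_2\rangle_d=
\begin{cases}
\langle \gamma_1,\gamma_2\rangle_d & \text{if } d_i>0,\\
\langle \CO^{s_i}\cdot\gamma_1,\gamma_2\rangle_d & \text{if } d_i=0.
\end{cases}
\end{equation}

This identity was first obtained for special spaces: cominuscule varieties
\cite{BM,CP,BCMP}, incidence varieties \cite{Xu}, and symplectic Grassmannians
of lines \cite{BPX}. Its first case fails in type $G_2$ \cite{LM}. Lenart,
Naito, Sagaki, and Xu \cite{LNSX} then treated every $G/P$. They showed that the
second case always holds, found an explicit correction term for the first, and
proved that this term vanishes when $\pair{\vpi_i}{\theta^\vee}=1$, where
$\vpi_i$ is the $i$-th fundamental weight and $\theta$ is the highest root.
Taking this theorem as input, R.~Kato and Sagaki \cite{KS} and Takahashi
\cite{Tak} made the correction term cancellation-free for $G/B$ in the
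quasi-minuscule case. Naito and Sagaki \cite{NS} described the analogous
invariants of $G/B$ for line bundles whose weights lie in a minuscule Weyl group
orbit.

In this paper, we reprove the full theorem of \cite{LNSX}. The original proof
fixes $d$, writes the invariant as a signed sum over paths in the quantum Bruhat
graph subject to an inequality involving $d$, and cancels terms by three
involutions. Most of the work goes into showing that these respect the
inequality. We instead sum over all $d$ before cancelling, so that there is no
inequality to respect. Let $\sB_\beta$ be the weighted adjacency matrix of the
edges labeled by a positive root $\beta$. Up to a scalar, the matrix of 2-point
invariants of $G/B$ is a product of factors $1+\sB_\beta$, in decreasing order
of $\beta$. The Chevalley formula ends with a product of factors $1-\sB_\beta$,
in increasing order. Since each $\sB_\beta^2$ is a scalar, these products cancel
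from the middle outward (Lemma~\ref{lem:key}), and what is left is the
correction term. The same computation covers all $P$ at once.

The other two assertions also have short proofs. The case $d_i=0$ follows
directly from the definition of the invariants, and the vanishing of the
correction term is a property of a single quantum edge (Lemma~\ref{lem:quantum}).
We thus avoid the parabolic quantum Bruhat graph, tilted Bruhat orders, and the
comparison between quantum and ordinary Lakshmibai-Seshadri paths, all of which
enter the original proof.

We quote four results, each of which is also an input to \cite{LNSX}: the
shellability of the quantum Bruhat graph, the formula for 2-point invariants,
S.~Kato's ring homomorphism, and the Chevalley formula for $G/B$
(Theorems~\ref{thm:shell}, \ref{thm:2pt}, \ref{thm:kato}, and \ref{thm:chev}).
The last two are deep, and we do not reprove them; it is the passage from these
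results to the divisor axiom that we simplify. No result of \cite{LNSX} is used.

The plan of pairing the Chevalley formula with the 2-point invariants comes from
\cite{LNSX}. The operators $\sB_\beta$ and their products along a reflection
order are due to Brenti, Fomin, and Postnikov \cite{BFP}, and they have been
applied to Chevalley formulas in \cite{LP,LNS,KLN}. Our contribution is to
observe that one product of these operators performs all the cancellations in the
divisor axiom.

Section~\ref{sec:prelim} sets up the notation and states the quoted results.
The theorems are formulated in Section~\ref{sec:main}, and their proofs occupy
Section~\ref{sec:proofs}.

\section{Preliminaries.}\label{sec:prelim}

\subsection{Notation for root systems.}

We write $\Delta^+$ for the positive roots of $G$, $\alpha_j$ and $\vpi_j$
($j\in I$) for the simple roots and fundamental weights, $\Lambda$ for the weight
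lattice, $\rho$ for the half sum of $\Delta^+$, and $\theta$ for the highest
root. The Weyl group $W$ has length function $\ell$, reflections $s_\beta$, and
simple reflections $s_j$. Let $Q^{\vee,+}$ be the set of sums
$\xi=\sum_{j\in I}\xi_j\alpha_j^\vee$ with $\xi_j\in\BZ_{\ge0}$, ordered
coefficientwise; thus $\xi_j=\pair{\vpi_j}{\xi}$.

Let $K\subset I$ be the subset for which the Weyl group of $P$ is generated by
the $s_j$ with $j\notin K$. Put $[\xi]:=\sum_{j\in K}\xi_j\alpha_j^\vee$, and let
$\QKvp$ be the image of $Q^{\vee,+}$ under $[\,\cdot\,]$. Throughout, we fix
$i\in K$ and set
\[
J:=I\setminus\{i\},\qquad W_J:=\langle s_j\mid j\in J\rangle,\qquad
\DJs:=\{\beta\in\Delta^+\mid\pair{\vpi_i}{\beta^\vee}=0\}.
\]

The reflection orders on $\Delta^+$ are the orders
$\beta_1\lhd\cdots\lhd\beta_n$ given by
$\beta_t=s_{j_1}\cdots s_{j_{t-1}}\alpha_{j_t}$, where $s_{j_1}\cdots s_{j_n}$ is
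a reduced expression for the longest element of $W$ (see \cite{Dye}). We fix an
arbitrary reflection order in which $\DJs$ comes first:
\begin{equation}\label{eq:ro}
\DJs=\{\beta_1,\dots,\beta_m\},\qquad \DJp=\{\beta_{m+1},\dots,\beta_n\}.
\end{equation}

\subsection{The quantum Bruhat graph.}

\begin{dfn}[\cite{BFP}]
The quantum Bruhat graph $\QBG(W)$ has vertex set $W$. For $u\in W$ and
$\beta\in\Delta^+$, it has an edge $u\edge{\beta}us_\beta$ when
$\ell(us_\beta)-\ell(u)$ equals $1$ (a \emph{Bruhat edge}, of weight $0$) or
$1-2\pair{\rho}{\beta^\vee}$ (a \emph{quantum edge}, of weight $\beta^\vee$).
\end{dfn}

For a directed path $\bq$, we denote its number of edges by $\ell(\bq)$, its last
vertex by $\ed(\bq)$, and the sum of the weights of its edges by $\qwt(\bq)$. The
path is \emph{trivial} if $\ell(\bq)=0$, and it is \emph{increasing} (resp.,
\emph{decreasing}) if its labels strictly increase (resp., decrease) with respect
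to $\lhd$. The following holds for any finite Weyl group and any reflection
order.

\begin{thm}[{\cite[Section~6]{BFP}, \cite[Lemma~1]{Pos}}]\label{thm:shell}
For $u,v\in W$, there is exactly one decreasing path from $u$ to $v$, and it is a
shortest path. All shortest paths from $u$ to $v$ have the same weight, denoted
by $\qwt(u\Rightarrow v)$.
\end{thm}

The next lemma follows from the description of quantum roots in
\cite[Lemma~7.2]{BMO}; we include a proof.

\begin{lem}\label{lem:quantum}
Assume that $\pair{\vpi_i}{\theta^\vee}=1$. If $u\edge{\beta}us_\beta$ is a
quantum edge, then $\pair{\vpi_i}{\beta^\vee}\le1$.
\end{lem}

\begin{proof}
If $\beta$ has the same length as $\theta$, then $\beta^\vee$ is conjugate to the
dominant coroot $\theta^\vee$, so $\beta^\vee\le\theta^\vee$ and we are done.

Suppose that $\beta$ is shorter than $\theta$, and let
$\Inv:=\{\gamma\in\Delta^+\mid s_\beta\gamma\notin\Delta^+\}$. The roots in
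$\Inv$ add up to $\rho-s_\beta\rho$, and
$\#\Inv=\ell(s_\beta)\ge\ell(u)-\ell(us_\beta)=2\pair{\rho}{\beta^\vee}-1$. Hence
\[
\sum_{\gamma\in\Inv}\pair{\gamma}{\beta^\vee}=2\pair{\rho}{\beta^\vee}\le\#\Inv+1.
\]
Each summand is a positive integer, and $\gamma=\beta$ contributes $2$, so all
other summands equal $1$. For a long root $\gamma$, the number
$\pair{\gamma}{\beta^\vee}$ is divisible by $2$ or $3$; thus $\Inv$ consists of
short roots. Every simple root occurring in a reduced expression for $s_\beta$ is
conjugate to an element of $\Inv$, and so is short. Therefore $\beta$ lies in the
root subsystem generated by the short simple roots. This subsystem is of type
$A$, so all coefficients of $\beta^\vee$ are at most $1$.
\end{proof}

\subsection{Tuples of directed paths.}

We now describe the index set of \cite[Section~2.3]{LNSX}. Choose a positive
integer $N$ divisible by $\pair{\vpi_i}{\beta^\vee}$ for all $\beta\in\DJp$. For
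$1\le k\le N+1$, put
\[
\mu_k:=\Bigl(1-\frac{k-1}{N}\Bigr)\vpi_i,\qquad
\Phi_k:=\{\beta\in\DJp\mid\pair{\mu_k}{\beta^\vee}\in\BZ\}.
\]
Observe that
\begin{equation}\label{eq:Phi}
\Phi_1=\DJp,\qquad\text{and}\qquad
\pair{\vpi_i}{\beta^\vee}\ge2\ \text{ if $\beta\in\Phi_k$ with $2\le k\le N$}.
\end{equation}

\begin{dfn}
For $w\in W$, let $\bQLS_w$ be the set of tuples $\bp=(\bp_N,\dots,\bp_1)$ in
which each $\bp_k$ is a (possibly trivial) increasing path that starts at
$\ed(\bp_{k+1})$ and has all its labels in $\Phi_k$; here $\ed(\bp_{N+1}):=w$. We
define $\ell(\bp)$, $\ed(\bp)$, and $\qwt(\bp)$ by concatenating
$\bp_N,\dots,\bp_1$, and we set
\begin{equation}\label{eq:wt}
\wt(\bp):=\frac1N\sum_{k=2}^{N+1}\ed(\bp_k)\,\vpi_i.
\end{equation}
\end{dfn}

In \cite{LNSX}, the weight \eqref{eq:wt} is written $\wt(\eta_{\bp})$, where
$\eta_{\bp}$ is a quantum Lakshmibai-Seshadri path attached to $\bp$. We will not
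need this interpretation.

\subsection{$K$-theoretic Gromov-Witten invariants on $G/P$.}

For $v\in W$, let $\CO_v$ and $\CO^v$ be the classes in $K_T(Y)$ of the structure
sheaves of $Y_v=\overline{BvP/P}$ and $Y^v=\overline{B^-vP/P}$, where $B^-$ is the
opposite Borel subgroup. We write $R(T)=\bigoplus_{\mu\in\Lambda}\BZ\be^\mu$, and
identify $\QKvp$ with the set of effective classes in $H_2(Y;\BZ)$. For
$d\in\QKvp$, the variety $\Mb_{0,3}(Y,d)$ of stable maps has evaluation maps
$\ev_1,\ev_2,\ev_3$ to $Y$, and the KGW invariants are
\[
\langle\gamma_1,\gamma_2,\gamma_3\rangle_d:=
\chi^T_{\Mb_{0,3}(Y,d)}\bigl(\ev_1^*\gamma_1\cdot\ev_2^*\gamma_2\cdot\ev_3^*\gamma_3\bigr)\in R(T),
\qquad
\langle\gamma_1,\gamma_2\rangle_d:=\langle1,\gamma_1,\gamma_2\rangle_d.
\]
The latter is the usual 2-point invariant if $d\ne0$ (see \cite{Lee}), and is
$\chi^T_Y(\gamma_1\cdot\gamma_2)$ if $d=0$.

For $\xi\in Q^{\vee,+}$, let $\sQ^\xi:=\prod_j\sQ_j^{\xi_j}$, where the $\sQ_j$
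are the Novikov variables. The quantum $K$-metric is
$\Kmet{\gamma_1}{\gamma_2}:=\sum_{d\in\QKvp}\sQ^d\langle\gamma_1,\gamma_2\rangle_d$,
extended linearly in these variables.

\begin{thm}[{\cite[Lemma~4 and Proposition~6]{BCLM}}]\label{thm:2pt}
For $v,x\in W$, we have
\[
\Kmet{\CO^v}{\CO_x}=\frac{\sQ^{[\qwt(v\Rightarrow x)]}}{\prod_{j\in K}(1-\sQ_j)}.
\]
\end{thm}

In \cite{BCLM}, the exponent appears as $\dist_Y(v,x)$, the least degree of a
curve joining $Y^v$ to $Y_x$. Its coefficients are defined there through maximal
parabolic subgroups, so that $\dist_Y=[\dist_{G/B}]$; and
$\dist_{G/B}(v,x)=\qwt(v\Rightarrow x)$, as in \cite{Pos}.

\subsection{Quantum $K$-theory of $G/P$.}

The product $\star$ of the ring $QK_T(Y)$, whose elements are power series in
$\sQ_j$, $j\in K$, with coefficients in $K_T(Y)$, is characterized by
\begin{equation}\label{eq:star}
\Kmet{\gamma_1\star\gamma_2}{\gamma_3}
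=\sum_{d\in\QKvp}\sQ^d\langle\gamma_1,\gamma_2,\gamma_3\rangle_d.
\end{equation}

\begin{thm}[{\cite{Kat}; see also \cite[Section~2.3 and Appendix~A]{KLNS}}]\label{thm:kato}
The $R(T)$-linear map given by $\sQ^\xi\CO^v\mapsto\sQ^{[\xi]}\CO^v$, for
$\xi\in Q^{\vee,+}$ and $v\in W$, is a homomorphism from the subring of
$QK_T(G/B)$ consisting of polynomials in the Novikov variables to $QK_T(Y)$.
\end{thm}

We use the Chevalley formula of \cite{NOS,LNS} in its alcove form. The
hyperplanes $\{\mu\mid\pair{\mu}{\beta^\vee}=l\}$, with $\beta\in\Delta^+$ and
$l\in\BZ$, cut $\Lambda\otimes\BR$ into alcoves. The fundamental alcove
$A_\circ$ is the one containing $\varepsilon\rho$ for small $\varepsilon>0$. A
sequence of successively adjacent alcoves is a \emph{reduced alcove path} if it
crosses no hyperplane twice.

Take a reduced alcove path from $A_\circ$ to $A_\circ+\vpi_i$. Let
$H_1,\dots,H_r$ be the hyperplanes that it crosses, in order, let
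$\delta_t\in\Delta^+$ be the root orthogonal to $H_t$, and let $\hat s_t$ be the
affine reflection in $H_t$. A subset $S=\{t_1<\dots<t_a\}$ of $\{1,\dots,r\}$ is
\emph{$w$-admissible} if $\QBG(W)$ contains a path $\bq_S$ that starts at $w$ and
has labels $\delta_{t_1},\dots,\delta_{t_a}$, in this order. In this case, put
$\mu(S):=w\hat s_{t_1}\cdots\hat s_{t_a}(\vpi_i)$.

\begin{thm}[{\cite[Theorem~49]{LNS}; see also \cite[Section~2.3]{KLNS}}]\label{thm:chev}
For $w\in W$ and any reduced alcove path from $A_\circ$ to $A_\circ+\vpi_i$, we
have in $QK_T(G/B)$
\[
\CO^{s_i}\star\CO^w=\CO^w-\sum_{S\text{ $w$-admissible}}
(-1)^{\#S}\,\be^{-\vpi_i+\mu(S)}\,\sQ^{\qwt(\bq_S)}\,\CO^{\ed(\bq_S)}.
\]
\end{thm}

The following reformulation appears in \cite[Section~2.8]{LNSX}. We obtain it
directly, by choosing an alcove path that follows the segment from $0$ to
$\vpi_i$. This is the lexicographic path of \cite{LP}, with ties broken by
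$\lhd$.

\begin{prop}\label{prop:chev}
For $w\in W$, we have in $QK_T(Y)$
\begin{equation}\label{eq:chev}
\CO^{s_i}\star\CO^w=\CO^w-\sum_{\bp\in\bQLS_w}
(-1)^{\ell(\bp)}\,\be^{-\vpi_i+\wt(\bp)}\,\sQ^{[\qwt(\bp)]}\,\CO^{\ed(\bp)}.
\end{equation}
\end{prop}

\begin{proof}
By Theorem~\ref{thm:kato}, we may assume that $P=B$. Put
$\nu_t:=-s_{j_1}\cdots s_{j_t}\rho$, so that $\pair{\nu_t}{\beta_a^\vee}$ is
positive for $a\le t$ and negative for $a>t$. For $m\le t\le n$, let $A(k,t)$ be
the alcove containing $\mu_k+\varepsilon\nu_t$, with $\varepsilon>0$ small. Then
$A(N+1,n)=A_\circ$ and $A(1,n)=A_\circ+\vpi_i$. For $1\le k\le N$, we note two
facts.

First, $A(k+1,n)=A(k,m)$. Indeed, pair the two defining points with $\beta^\vee$.
If $\beta\in\DJs$, both values lie in $(0,1)$. Otherwise, both lie strictly
between $\pair{\mu_{k+1}}{\beta^\vee}$ and $\pair{\mu_k}{\beta^\vee}$. No integer
does so, because these two numbers are consecutive multiples of
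$\pair{\vpi_i}{\beta^\vee}/N$, which is the reciprocal of an integer.

Second, for $m<t\le n$, a hyperplane separates $A(k,t-1)$ from $A(k,t)$ exactly
when it passes through $\mu_k$ and is orthogonal to $\beta_t$. So these alcoves
are adjacent if $\beta_t\in\Phi_k$, and equal otherwise.

We obtain an alcove path from $A_\circ$ to $A_\circ+\vpi_i$ which, for
$k=N,\dots,1$ in turn, crosses the hyperplanes through $\mu_k$ orthogonal to the
roots in $\Phi_k$, in increasing order of these roots. No hyperplane is repeated,
so Theorem~\ref{thm:chev} applies. Cutting $\bq_S$ into $N$ pieces according to
$k$ identifies the $w$-admissible subsets $S$ with the tuples $\bp\in\bQLS_w$.

It remains to see that $\mu(S)=\wt(\bp)$. Let $f_k$ be the initial part of the
product $w\hat s_{t_1}\cdots\hat s_{t_a}$ that includes the reflections
corresponding to $\bp_N,\dots,\bp_k$, with $f_{N+1}=w$. It is an affine map with
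linear part $\ed(\bp_k)$. The reflections corresponding to $\bp_k$ fix $\mu_k$,
and hence
\[
f_k(\mu_k)=f_{k+1}(\mu_k)=f_{k+1}(\mu_{k+1})+\tfrac1N\ed(\bp_{k+1})\,\vpi_i.
\]
As $f_{N+1}(\mu_{N+1})=0$, summing over $k$ gives $\mu(S)=f_1(\mu_1)=\wt(\bp)$.
\end{proof}

\section{Main Results.}\label{sec:main}

The two theorems below are \cite[Theorems~3.1 and 3.2]{LNSX}. Recall that $i\in K$
and $J=I\setminus\{i\}$.

\begin{thm}\label{thm:zero}
If $d\in\QKvp$ satisfies $d_i=0$, then for all $\gamma_1,\gamma_2\in K_T(Y)$,
\[
\langle\CO^{s_i},\gamma_1,\gamma_2\rangle_d
=\langle\CO^{s_i}\cdot\gamma_1,\gamma_2\rangle_d.
\]
\end{thm}

For $w,x\in W$ and $d\in\QKvp$, set
\begin{equation}\label{eq:R}
\bR_{w,x,d}:=\left\{\bp\in\bQLS_w\ \middle|\
\begin{array}{l}
\ell(\bp_1)=0,\quad \ed(\bp)\in xW_J,\quad \pair{\vpi_i}{\qwt(\bp)}=d_i,\\[1mm]
{[\qwt(\bp)+\qwt(\ed(\bp)\Rightarrow x)]}\le d
\end{array}\right\}.
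\end{equation}
This is the set $\bR^{K;\,\lhd}_{w,x,d}$ of \cite[(3.3)]{LNSX}. There the third
condition is written with $\qwt(\bp)-\qwt(\bp_1)$, which equals $\qwt(\bp)$
because $\bp_1$ is trivial. There, too, $w$ and $x$ are taken to be minimal and
maximal coset representatives; we need no such restriction.

\begin{thm}\label{thm:main}
For all $w,x\in W$ and $d\in\QKvp$, we have
\begin{equation}\label{eq:main}
\langle\CO^{s_i},\CO^w,\CO_x\rangle_d=\langle\CO^w,\CO_x\rangle_d
-\sum_{\bp\in\bR_{w,x,d}}(-1)^{\ell(\bp)}\,\be^{-\vpi_i+\wt(\bp)}.
\end{equation}
If $\pair{\vpi_i}{\theta^\vee}=1$ and $d_i>0$, then $\bR_{w,x,d}$ is empty, and
so
\[
\langle\CO^{s_i},\CO^w,\CO_x\rangle_d=\langle\CO^w,\CO_x\rangle_d.
\]
\end{thm}

The classes $\CO^w$ span $K_T(Y)$ over $R(T)$, as do the classes $\CO_x$. Hence
\eqref{eq:conj} holds whenever $\pair{\vpi_i}{\theta^\vee}=1$, and in particular
in type $A$.

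\begin{ex}[{cf. \cite[Section~4]{LM}, \cite[Example~3.3]{LNSX}}]
Take $G$ of type $G_2$, $P=B$, and $\alpha_i$ the long simple root, so that
$\vpi_i=\theta$ and $\pair{\vpi_i}{\theta^\vee}=2$. Let $N=6$ and $w=s_\theta$.
The only edge leaving $w$ with a non-simple label is the quantum edge
$w\edge{\theta}e$, and all edges leaving the identity $e$ have simple labels.
Thus $\bR_{w,e,\theta^\vee}$ has one element $\bp$, in which $\bp_4$ is this edge
and the other paths are trivial. Since $\wt(\bp)=\frac12(w\theta+\theta)=0$, we
get $\langle\CO^{s_i},\CO^w,\CO_e\rangle_{\theta^\vee}=1+\be^{-\theta}$, whereas
$\langle\CO^w,\CO_e\rangle_{\theta^\vee}=1$.
\end{ex}

\section{Proofs of Theorems~\ref{thm:zero} and \ref{thm:main}.}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:zero}.}

Let $P_J\supset P$ be the maximal parabolic subgroup with Weyl group $W_J$, and
let $\pi:Y\to G/P_J$ be the projection. The class $\CO^{s_i}$ is pulled back along
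$\pi$. If $f$ is a stable map of degree $d$, then $\pi\circ f$ has degree $d_i=0$,
and so is constant. Since $\Mb_{0,3}(Y,d)$ is reduced, it follows that
$\pi\circ\ev_1=\pi\circ\ev_2$. Hence $\ev_1^*\CO^{s_i}=\ev_2^*\CO^{s_i}$, and
\[
\langle\CO^{s_i},\gamma_1,\gamma_2\rangle_d
=\langle1,\CO^{s_i}\cdot\gamma_1,\gamma_2\rangle_d
=\langle\CO^{s_i}\cdot\gamma_1,\gamma_2\rangle_d.
\]

\subsection{A telescoping identity.}

For $u\in W$, let $\bQBG_u$ be the set of increasing paths that start at $u$ and
have all their labels in $\DJp$.

\begin{lem}\label{lem:key}
For $u,x\in W$, we have in $\BZ[\sQ_j\mid j\in I]$
\begin{equation}\label{eq:key}
\sum_{\bq\in\bQBG_u}(-1)^{\ell(\bq)}\,\sQ^{\qwt(\bq)+\qwt(\ed(\bq)\Rightarrow x)}=
\begin{cases}
(1-\sQ_i)\,\sQ^{\qwt(u\Rightarrow x)} & \text{\rm if } u\in xW_J,\\
0 & \text{\rm otherwise}.
\end{cases}
\end{equation}
In the first case, $\pair{\vpi_i}{\qwt(u\Rightarrow x)}=0$.
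\end{lem}

\begin{proof}
For $\beta\in\Delta^+$, let $\sB_\beta$ be the $W\times W$ matrix whose $(y,z)$
entry is $\sQ^\xi$ if there is an edge $y\edge{\beta}z$ of weight $\xi$, and $0$
otherwise. By Theorem~\ref{thm:shell}, the $(y,x)$ entry of
$(1+\sB_{\beta_n})\cdots(1+\sB_{\beta_1})$ is $\sQ^{\qwt(y\Rightarrow x)}$. So the
left-hand side of \eqref{eq:key} is the $(u,x)$ entry of
\begin{equation}\label{eq:product}
(1-\sB_{\beta_{m+1}})\cdots(1-\sB_{\beta_n})\cdot
(1+\sB_{\beta_n})\cdots(1+\sB_{\beta_1}).
\end{equation}

In a path $y\edge{\beta}ys_\beta\edge{\beta}y$, the two changes of length add up
to $0$. This forces one edge of each type and $\pair{\rho}{\beta^\vee}=1$, so
$\beta$ is simple. Conversely, if $\beta$ is simple, such a path starts at every
$y$. Therefore
\begin{equation}\label{eq:square}
(1-\sB_\beta)(1+\sB_\beta)=1-\sB_\beta^2=
\begin{cases}
1-\sQ_j & \text{if $\beta=\alpha_j$},\\
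1 & \text{if $\beta$ is not simple}.
\end{cases}
\end{equation}
These are scalars, so we can apply \eqref{eq:square} in the middle of
\eqref{eq:product} for $\beta=\beta_n,\dots,\beta_{m+1}$ in turn. The only simple
root among these is $\alpha_i$. Hence \eqref{eq:product} equals
\[
(1-\sQ_i)\,(1+\sB_{\beta_m})\cdots(1+\sB_{\beta_1}).
\]

The $(u,x)$ entry of $(1+\sB_{\beta_m})\cdots(1+\sB_{\beta_1})$ is the sum of
$\sQ^{\qwt(\bq)}$ over the decreasing paths $\bq$ from $u$ to $x$ with labels in
$\DJs$. If $u\notin xW_J$, there are none. If $u\in xW_J$, let $x_0$ be the
shortest element of $xW_J$. Since $\ell(x_0z)=\ell(x_0)+\ell(z)$ for $z\in W_J$,
the map $z\mapsto x_0z$ embeds $\QBG(W_J)$ in $\QBG(W)$, preserving labels.
Theorem~\ref{thm:shell} for $W_J$, with the reflection order
$\beta_1\lhd\cdots\lhd\beta_m$, then provides such a path. By the same theorem
for $W$, this path is unique and has weight $\qwt(u\Rightarrow x)$. Its labels lie
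in $\DJs$, which gives the last assertion.
\end{proof}

\begin{rem}
In type $A$, the relations \eqref{eq:square} are among those of the quantum
Fomin-Kirillov algebra \cite{FK}; the underlying fact about cycles of length $2$
is also used in \cite[Remark~4.5]{LNSX}. If one lets $J$ be empty and sets all
$\sQ_j=0$, the computation above yields Verma's formula \cite{Ver} for the
M\"obius function of the Bruhat order.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:main}.}

For $\bp\in\bQLS_w$, put $\xi(\bp):=[\qwt(\bp)+\qwt(\ed(\bp)\Rightarrow x)]$.
Pairing \eqref{eq:chev} with $\CO_x$, and using \eqref{eq:star} and
Theorem~\ref{thm:2pt}, we get
\begin{equation}\label{eq:series}
\sum_{d\in\QKvp}\sQ^d\bigl(\langle\CO^w,\CO_x\rangle_d
-\langle\CO^{s_i},\CO^w,\CO_x\rangle_d\bigr)
=\sum_{\bp\in\bQLS_w}
\frac{(-1)^{\ell(\bp)}\,\be^{-\vpi_i+\wt(\bp)}\,\sQ^{\xi(\bp)}}
{\prod_{j\in K}(1-\sQ_j)}.
\end{equation}
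Fix $\bp_N,\dots,\bp_2$, and let $u:=\ed(\bp_2)$. By \eqref{eq:Phi}, the path
$\bp_1$ ranges over all of $\bQBG_u$, and by \eqref{eq:wt}, the weight $\wt(\bp)$
does not depend on it. Apply Lemma~\ref{lem:key}, with $\sQ_j$ set equal to $1$
for $j\notin K$. It shows that the sum over $\bp_1$ is $1-\sQ_i$ times the term
with $\bp_1$ trivial if $u\in xW_J$, and is $0$ otherwise. Thus the right-hand
side of \eqref{eq:series} equals
\[
\sum_{\substack{\bp\in\bQLS_w\\ \ell(\bp_1)=0,\ \ed(\bp)\in xW_J}}
\frac{(-1)^{\ell(\bp)}\,\be^{-\vpi_i+\wt(\bp)}\,\sQ^{\xi(\bp)}}
{\prod_{j\in K\setminus\{i\}}(1-\sQ_j)}.
\]
The coefficient of $\sQ^d$ in $\sQ^{\xi(\bp)}/\prod_{j\in K\setminus\{i\}}(1-\sQ_j)$
is $1$ if $\xi(\bp)\le d$ and $\pair{\vpi_i}{\xi(\bp)}=d_i$, and is $0$ otherwise.
By the last assertion of Lemma~\ref{lem:key}, we have
$\pair{\vpi_i}{\xi(\bp)}=\pair{\vpi_i}{\qwt(\bp)}$ here. The tuples that
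contribute to $\sQ^d$ are therefore exactly those in $\bR_{w,x,d}$, and
\eqref{eq:main} follows.

Finally, assume that $\pair{\vpi_i}{\theta^\vee}=1$, and let $\bp\in\bR_{w,x,d}$.
Since $\bp_1$ is trivial, \eqref{eq:Phi} shows that every label $\beta$ in $\bp$
satisfies $\pair{\vpi_i}{\beta^\vee}\ge2$. By Lemma~\ref{lem:quantum}, no edge of
$\bp$ is a quantum edge, so $d_i=\pair{\vpi_i}{\qwt(\bp)}=0$. Hence $\bR_{w,x,d}$
is empty when $d_i>0$. \qed

\begin{rem}
Without any assumption on $i$, each quantum edge of $\bp\in\bR_{w,x,d}$
contributes at least $2$ to $d_i$. So the first case of \eqref{eq:conj} also holds
for every $G/P$ when $d_i=1$.
\end{rem}

\end{document}
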